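\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{{\bf Optimal $L^1$ convergence rates to the Barenblatt profile for the compressible Euler equations with time-dependent damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine how fast finite-mass weak solutions of the one-dimensional isentropic Euler equations with damping $\alpha(1+t)^{-\nu}$ approach the Barenblatt solution in $L^1$, for all $\gamma>1$ and $0\le\nu<1$. With $\beta=\frac{1+\nu}{\gamma+1}$, the error is at most a constant times
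$$(1+t)^{-(1-\nu)}+\int\min\{1,|x|(1+t)^{-\beta}\}\rho_0\,dx .$$
Only finite energy and the global energy inequality are required. The decay exponent is $\min\{\beta/2,1-\nu\}$ under the hypothesis of earlier work, that the primitive of the initial perturbation is square integrable. It is $\min\{\beta,1-\nu\}$ when $\rho_0$ has a finite first moment. Matching lower bounds show that neither exponent can be increased. The known $L^\gamma$ rates are also improved. The proof shows that, in mass coordinates, the Euler flow satisfies the variational inequality of the porous medium equation up to a defect, and that this defect is the dissipation of a monotone quantity.

\section{Introduction}

We consider an isentropic gas on the line, subject to a friction that may weaken in time:
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[2pt]
(\rho u)_t+\left(\rho u^2+p(\rho)\right)_x=-b(t)\rho u,
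\end{array}\right.
\qquad b(t)=\frac{\alpha}{(1+t)^\nu},
\end{equation}
with initial data
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x),\qquad \rho_0\ge0,\qquad \int_{-\infty}^{+\infty}\rho_0\,dx=M\in(0,\infty).
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $m=\rho u$ the momentum, and $p(\rho)=\kappa\rho^\gamma$ the pressure. The parameters $\gamma>1$, $0\le\nu<1$ and $\alpha,\kappa>0$ are arbitrary.

If inertia is neglected, the momentum equation becomes Darcy's law, and \eqref{euler} reduces to
\begin{equation}\label{darcy}
\bar\rho_t=\frac1{b(t)}\,p(\bar\rho)_{xx},\qquad \bar m=-\frac1{b(t)}\,p(\bar\rho)_x .
\end{equation}
Hsiao and Liu \cite{HL} justified this reduction for $\nu=0$ and small smooth perturbations away from vacuum. For finite mass, the expected limit is the Barenblatt solution $\bar\rho$ of \eqref{darcy}, whose support expands like $t^\beta$ with
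$$\beta=\frac{1+\nu}{\gamma+1}.$$
Liu \cite{LIU} constructed explicit solutions with this behavior. Small smooth perturbations with a physical vacuum boundary were treated by Luo and Zeng \cite{LZ}, Pan \cite{PAN} and Zeng \cite{ZEN}.

Large data produce shocks, so one has to work with weak solutions. For bounded entropy solutions and $\nu=0$, Huang, Marcati and Pan \cite{HMP} proved convergence to $\bar\rho$ in $L^2$ or $L^\gamma$. Huang, Pan and Wang \cite{HPW} then obtained
$$\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C(1+t)^{-\frac1{4(\gamma+1)}+\varepsilon},\qquad 1<\gamma<3,$$
and Geng and Huang \cite{GH} reached the exponent $(\gamma+1)^{-2}-\varepsilon$ for $\gamma\ge2$. See \cite{LX1} for a further improvement, and \cite{ES} for a relative entropy method in scaling variables. For $0<\nu<1$ and $1<\gamma<3$, Geng, Huang and Wu \cite{GHW} proved
$$\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C(1+t)^{-\frac14\min\{\beta,1-\nu\}+\varepsilon},$$
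and Cui, Yin and Zhu \cite{CYZ} gave other rates for small $\nu$. The closest work, and the best result known to us, is that of Luo and Xiao \cite{LX}. Assuming that the primitive of $(\rho-\bar\rho)(\cdot,0)$ lies in $L^2(\R)$, they showed for all $\gamma>1$ and $0\le\nu<1$ that
\begin{equation}\label{old}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C(1+t)^{-\frac{\gamma}{2(\gamma+1)}\min\{\beta,1-\nu\}+\varepsilon}.
\end{equation}

In this paper we find the optimal rate. Under the hypotheses of \cite{LX}, the exponent in \eqref{old} can be replaced by $\min\{\beta/2,1-\nu\}$, with no loss of $\varepsilon$, and by nothing larger. If $\rho_0$ has a finite first moment, the optimal exponent is $\min\{\beta,1-\nu\}$. Both statements come from one estimate, which needs neither boundedness of the solution nor any assumption on the tails of $\rho_0$. The lower bounds hold for every solution with suitable data, so they do not depend on uniqueness.

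Section~2 contains the main results and a sketch of the method. Section~3 introduces mass coordinates and proves the facts we need about weak solutions and the porous medium equation (PME). Section~4 establishes the variational inequality and the monotonicity formula. The main results are proved in Section~5.

\section{Preliminaries and main results}

The letters $C$ and $c$ stand for positive constants that do not depend on time. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$ as $t\to\infty$. A dot denotes $d/dt$, and integrals in $x$ are over $\R$ unless indicated. We set
$$\Pi(\rho)=\frac{\kappa}{\gamma-1}\rho^\gamma,\qquad h=\Pi',\qquad
\Pi(\rho|\varrho)=\Pi(\rho)-\Pi(\varrho)-h(\varrho)(\rho-\varrho).$$

\begin{definition}\label{def}
Let $\rho_0$, $\rho_0^\gamma$ and $\rho_0u_0^2$ be integrable. A pair $(\rho,m=\rho u)$ with $\rho\ge0$ is a \emph{finite-energy solution} if $\rho$, $\rho^\gamma$ and $\rho u^2$ belong to $L^\infty(0,\infty;L^1(\R))$, if \eqref{euler}--\eqref{data} hold in the sense of distributions, and if
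\begin{equation}\label{energy}
\frac{d}{dt}\int\Big(\frac12\rho u^2+\Pi(\rho)\Big)dx+b(t)\int\rho u^2\,dx\le0\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}
\end{definition}

We always take the representatives of $\rho$ and $m$ that are weakly continuous in $t$. Then the mass equals $M$ for every $t$, and by lower semicontinuity the energy bound holds for every $t$.

The entropy solutions of \cite{GHW,LX} satisfy $0\le\rho\le C$ and $|m|\le C\rho$, and they are finite-energy solutions. Indeed, their fluxes of mass and of mechanical energy are bounded by a constant times the corresponding densities. It therefore suffices to integrate the continuity equation and the local energy inequality against $e^{-\varepsilon|x|}$, apply Gronwall's lemma, and let $\varepsilon\to0$. Such solutions exist for all bounded $(\rho_0,u_0)$ by compensated compactness; see \cite{GHW} and the references there.

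Define the profile $B$ and the number $\ell>0$ by
$$h(B(x))=\tfrac12(\ell^2-x^2)_+,\qquad \int B\,dx=M,$$
and put $B_r(x)=r^{-1}B(x/r)$. The Barenblatt solution of \eqref{darcy} with $\bar\rho(\cdot,-1)=M\delta_0$ is
$$\bar\rho(\cdot,t)=B_{\bar a(t)},\qquad \bar a(t)^{\gamma+1}=\frac{(1+t)^{1+\nu}}{\alpha\beta}.$$
For $\alpha=\kappa$ this is the profile used in \cite{LX}. We measure the tails of $\rho_0$ by
$$\cM(R)=\int_{|x|>R}\rho_0\,dx,\qquad
\tau(t)=\int\min\Big\{1,\frac{|x|}{(1+t)^\beta}\Big\}\rho_0\,dx=\frac1{(1+t)^\beta}\int_0^{(1+t)^\beta}\cM(R)\,dR .$$
By dominated convergence, $\tau(t)\to0$ as $t\to\infty$.

\begin{theorem}\label{thm1}
Let $\gamma>1$ and $0\le\nu<1$, let $(\rho,m)$ be a finite-energy solution, and put $\Delta(t)=\tau(t)+(1+t)^{-(1-\nu)}$. Then, for all $t\ge0$,
\begin{equation}\label{main1}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C\Delta(t).
\end{equation}
If $\gamma\ge2$, then also
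\begin{equation}\label{maing}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^\gamma}^\gamma\le C(1+t)^{-(\gamma-1)\beta}\Delta(t)^{2-\frac1\gamma}.
\end{equation}
Moreover, the following hold for every $\gamma>1$.

\noindent{\rm(i)} If $\int_{-\infty}^x(\rho-\bar\rho)(x',0)\,dx'\in L^2(\R)$, then $\Delta(t)\le C(1+t)^{-k_1}$, where
$$k_1=\min\Big\{\frac\beta2,1-\nu\Big\}=
\begin{cases}\dfrac{1+\nu}{2(\gamma+1)},&\nu\in\big[0,\frac{2\gamma+1}{2\gamma+3}\big],\\[8pt]
1-\nu,&\nu\in\big[\frac{2\gamma+1}{2\gamma+3},1\big).\end{cases}$$
{\rm(ii)} If $\int|x|\rho_0\,dx<\infty$, then $\Delta(t)\le C(1+t)^{-k_2}$, where
$$k_2=\min\{\beta,1-\nu\}=
\begin{cases}\dfrac{1+\nu}{\gamma+1},&\nu\in\big[0,\frac{\gamma}{\gamma+2}\big],\\[8pt]
1-\nu,&\nu\in\big[\frac{\gamma}{\gamma+2},1\big).\end{cases}$$
{\rm(iii)} If $\int x^2\rho_0\,dx<\infty$, then
\begin{equation}\label{mainP}
\int\Pi(\rho|\bar\rho)(x,t)\,dx\le C(1+t)^{-(\gamma-1)\beta-2k_2}.
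\end{equation}
\end{theorem}

When $\rho_0$ has a finite first moment, we define the limiting center of mass by
$$x_\infty=\frac1M\Big(\int x\rho_0\,dx+\int\rho_0u_0\,dx\int_0^\infty\omega(t)\,dt\Big),\qquad
\omega(t)=\exp\Big(-\int_0^tb\Big).$$

\begin{theorem}\label{thm2}
Let $\gamma>1$ and $0\le\nu<1$, and let $(\rho,m)$ be any finite-energy solution.

\noindent{\rm(i)} If $\cM(R)\asymp R^{-s}$ for large $R$, with $0<s<1$, then for large $t$
$$\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\asymp t^{-\min\{s\beta,\,1-\nu\}}.$$
{\rm(ii)} Let $\int|x|\rho_0\,dx<\infty$. If $\nu>\frac\gamma{\gamma+2}$ or $x_\infty\ne0$, then for large $t$
$$\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\asymp t^{-k_2}.$$
\end{theorem}

\begin{remark}
The exponent in \eqref{old} is $\frac{\gamma}{2(\gamma+1)}k_2$, whereas $k_1\ge\frac12k_2$. So Theorem~\ref{thm1}(i) is a strict improvement for every $(\gamma,\nu)$, under weaker assumptions on the solution. For example, at $(\gamma,\nu)=(2,0)$ the exponent $1/9-\varepsilon$ becomes $1/6$, and it becomes $1/3$ for data with a finite first moment.

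For $\|\rho-\bar\rho\|_{L^\gamma}^\gamma$, the exponent in \cite{LX} is $(\gamma-1)\beta+\frac\gamma{\gamma+1}k_2-\varepsilon$. Under the same hypothesis, \eqref{maing} gives $(\gamma-1)\beta+(2-\frac1\gamma)k_1$. This is strictly larger, because $1-\frac1{2\gamma}>\frac\gamma{\gamma+1}$.
\end{remark}

\begin{remark}
The data $\rho_0=(1+|x|)^{-1-s}$, $u_0=0$ with $\frac12<s<1$ satisfy all the hypotheses of \cite{LX}. Letting $s\downarrow\frac12$ in Theorem~\ref{thm2}(i) shows that $k_1$ cannot be increased. By Theorem~\ref{thm2}(ii), $k_2$ cannot be increased, even for smooth compactly supported data. In view of Lemma~\ref{lemB}(ii) below, the exponent in \eqref{mainP} is optimal as well.

We do not claim that \eqref{maing} is sharp. Nor do we decide whether the decay is faster in the exceptional case $x_\infty=0$, $\nu\le\frac\gamma{\gamma+2}$.
\end{remark}

The proof uses no entropy other than the energy. Let $X(t)$ be the position of the gas as a function of the mass variable. Formally $\ddot X+b\dot X=-\nabla U(X)$, where the internal energy $U$ is convex (McCann \cite{MC}), and the PME is the gradient flow of $U$ (Otto \cite{OT}; see also \cite{AGS}). Carrillo, Choi and Tse \cite{CCT} studied damped Euler flows from this point of view, through an inequality for the second time derivative of the Wasserstein distance, which they proved for Lipschitz velocities. Lemma~\ref{lemE} is a one-dimensional version for weak solutions.

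We integrate this inequality along dilations of a test configuration. The dilation factor is that of the explicit solutions of \cite{LIU,LZ,PAN}. The result is the variational inequality of the PME with a scalar defect $e(t)$. Such defects are familiar from the error analysis of time discretizations \cite{NSV}. The main new step is Lemma~\ref{lemQ}, which shows that $e$ is controlled by the decrease of a monotone quantity.

Comparison with the PME solution issued from $\rho_0$ then gives the optimal rate at one time in each dyadic interval. We restart the PME at that time and use its $L^1$ contraction to reach all times.

\section{Some lemmas and a priori estimates}

Let $\cR f$ denote the solution of $(\frac d{dt}+b)\cR f=f$ that vanishes at $t=0$:
$$\cR f(t)=\int_0^t\frac{\omega(t)}{\omega(t')}f(t')\,dt'.$$
The operator $\cR$ preserves order, and $\omega$ decays faster than every power of $t$. L'H\^opital's rule gives
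\begin{equation}\label{Rpow}
\cR\big[(1+t)^j\big]\sim(1+t)^j/b(t)\qquad\text{for every real }j.
\end{equation}
Define $a$, $\lambda$ and $\mu$ by
\begin{equation}\label{ode}
\ddot a+b\dot a=a^{-\gamma},\quad a(0)=1,\quad\dot a(0)=0,\qquad
\lambda=a^\gamma\dot a,\qquad \mu=\frac{\lambda\dot a}{a}.
\end{equation}
Then
\begin{equation}\label{odeid}
\dot a=\cR[a^{-\gamma}],\qquad a\dot a=\cR[\dot a^2+a^{1-\gamma}],\qquad \dot\lambda+b\lambda=1+\gamma\mu .
\end{equation}

\begin{lemma}\label{lema}
The function $a$ is increasing, and
$$a\sim\bar a,\qquad \dot a\sim\beta a/t,\qquad b\lambda\to1,\qquad \mu\sim(\beta/\alpha)\,t^{\nu-1}.$$
For large $t$, $a/\bar a-1\asymp t^{\nu-1}$ if $\nu>0$, and $a/\bar a-1\asymp t^{-1}\log t$ if $\nu=0$.
\end{lemma}

\begin{proof}
By \eqref{odeid}, $\dot a>0$ for $t>0$, and $a$ is global. Hence $\lambda\ge\cR[1]\sim1/b=\bar a^\gamma\dot{\bar a}$, and integration gives $a\ge(1-o(1))\bar a$. Now \eqref{Rpow} yields $\dot a=\cR[a^{-\gamma}]\le(1+o(1))\dot{\bar a}$. So $a\sim\bar a$ and $\dot a\sim\dot{\bar a}$, and the first four assertions follow.

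Next, $\lambda-1/b=(\gamma\mu-\dot\lambda)/b$. Integrating by parts, we get
$$\frac{a^{\gamma+1}-\bar a^{\gamma+1}}{\gamma+1}=\text{const}-\frac\lambda b+\int_0^t\frac1b\Big(\gamma\mu+\frac{\nu\lambda}{1+t'}\Big)dt'.$$
The integrand is asymptotic to $(\gamma\beta+\nu)\alpha^{-2}(t')^{2\nu-1}$, and $\lambda/b\sim\alpha^{-2}t^{2\nu}$. Since $\gamma\beta-\nu=1-\beta>0$, the right-hand side is asymptotic to $\frac{1-\beta}{2\nu\alpha^2}t^{2\nu}$ if $\nu>0$, and to $\gamma\beta\alpha^{-2}\log t$ if $\nu=0$. Divide by $\bar a^{\gamma+1}$.
\end{proof}

From now on, a \emph{density} is a nonnegative function in $L^1\cap L^\gamma$ with integral $M$. Homogeneity and Taylor's formula at $\rho=\varrho$ give
\begin{equation}\label{Pi}
\Pi(\rho|\varrho)\asymp(\rho^{\gamma/2}-\varrho^{\gamma/2})^2,\qquad
\Pi(\rho|\varrho)\ge c\varrho^{\gamma-2}(\varrho-\rho)_+^2\quad(\varrho>0).
\end{equation}
In particular, $\Pi(\rho|\varrho)\ge c|\rho-\varrho|^\gamma$ when $\gamma\ge2$.

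\begin{lemma}\label{lemB}
{\rm(i)} If $\frac12\le r/r'\le2$, then
$$\|B_r-B_{r'}\|_{L^1}\asymp|r/r'-1|,\qquad
\|B_r^{\gamma/2}-B_{r'}^{\gamma/2}\|_{L^2}\le Cr^{\frac{1-\gamma}2}|r/r'-1|.$$
{\rm(ii)} For any densities $\rho,\varrho$ and any $r>0$,
$$\|\rho-B_r\|_{L^1}\le C\|\varrho-B_r\|_{L^1}+C\Big(r^{\gamma-1}\int\Pi(\rho|\varrho)\,dx\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. The upper bounds in (i) hold because $B$ has compact support, $B\in W^{1,1}$ and $B^{\gamma/2}\in H^1$. The lower bound follows by comparing second moments.

For (ii), equality of the masses gives $\|\rho-B\|_{L^1}=2\int(B-\rho)_+\,dx$. Let $\Omega=\{0<B/2\le\varrho\le2B\}$. Outside $\Omega$ we have $(B-\rho)_+\le B\le2|\varrho-B|$. On $\Omega$ we use $(B-\rho)_+\le|B-\varrho|+(\varrho-\rho)_+$. By \eqref{Pi},
$$\Big(\int_\Omega(\varrho-\rho)_+\,dx\Big)^2\le C\int\Pi(\rho|\varrho)\,dx\int_{-\ell}^\ell B^{2-\gamma}\,dx .$$
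The last integral is finite, since $\frac{2-\gamma}{\gamma-1}>-1$.
\end{proof}

We now pass to mass coordinates. For a density $\rho$, let $N(x)=\int_{-\infty}^x\rho$. Its \emph{quantile function} is $X(n)=\inf\{x:N(x)>n\}$, $0<n<M$. It satisfies
$$\int\phi(x,N(x))\rho(x)\,dx=\int_0^M\phi(X(n),n)\,dn,\qquad X'=\frac1{\rho(X)}\quad\text{a.e.},$$
for nonnegative or integrable $\phi$. For a monotone function, the prime always means the pointwise derivative.

Since $p(B)_x=-xB$, we may set $M_2=\int x^2B\,dx=\int p(B)\,dx$. Let $H=L^2(0,M)$, with
$$\ip fg=\frac1{M_2}\int_0^Mfg\,dn,\qquad \|f\|^2=\ip ff .$$
Quantile functions need not lie in $H$, since we assume no moments. For a nondecreasing $w:(0,M)\to\R$, define
$$U(w)=\frac{\kappa}{(\gamma-1)M_2}\int_0^M(w')^{1-\gamma}dn,\qquad A(w)=\big((\gamma-1)U(w)\big)^{-\frac1{\gamma-1}},$$
$$\Lambda(X,w)=\frac1{M_2}\int_0^Mp(\rho(X))\,w'\,dn .$$
Thus $U(X)=M_2^{-1}\int\Pi(\rho)\,dx$. The quantile function $Y$ of $B$ satisfies $\|Y\|=1$ and $A(rY)=r$. The convex function $v\mapsto v^{1-\gamma}$ lies above its tangent at $X'$. Evaluating this at $v=\theta w'$ and integrating, we obtain
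\begin{equation}\label{young}
\Lambda(X,w)\ge\gamma\theta^{-1}U(X)-\theta^{-\gamma}U(w)\qquad\text{for every }\theta>0 .
\end{equation}

For a finite-energy solution, let $X(t)$ be the quantile function of $\rho(\cdot,t)$. Put $V(t)=u(X(t),t)$ and $K=\frac12\|V\|^2$, and let $X_0,V_0$ be the initial values. The functions $K$ and $U(X)$ are bounded, and \eqref{energy} reads
\begin{equation}\label{energy2}
\frac d{dt}\big(K+U(X)\big)\le-2bK .
\end{equation}

\begin{lemma}\label{lemE}
For every $t\ge0$, the following hold.

\noindent{\rm(i)} $X(t)-X_0=\int_0^tV\,dt'$ in $H$. In particular, $\|X(t)-X_0\|\le Ct$.

\noindent{\rm(ii)} If $w$ is bounded and nondecreasing, then $\ip Vw\ge\omega\ip{V_0}w+\cR[\Lambda(X,w)]$.

\noindent{\rm(iii)} If $w$ is nondecreasing and $X_0-w\in H$, then
$$\ip V{X-w}\le\omega\ip{V_0}{X_0-w}+\cR\big[2K+(\gamma-1)U(X)-\Lambda(X,w)\big].$$
\end{lemma}

\begin{proof}
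(i) The continuity equation gives $N_t=-m$. Let $\zeta\in C_c(0,M)$ have primitive $\Xi$. By Fubini's theorem,
\begin{align*}
\int_0^M(X(t)-X_0)\zeta\,dn&=\int\big[\Xi(N(x,0))-\Xi(N(x,t))\big]dx\\
&=\int_0^t\!\!\int\zeta(N)m\,dx\,dt'=\int_0^t\!\!\int_0^M\zeta V\,dn\,dt'.
\end{align*}

(ii) First let $w\in C^1([0,M])$. A superscript $\varepsilon$ denotes mollification in $x$ by a nonnegative kernel. We have $N^\varepsilon_t=-m^\varepsilon$ and $N^\varepsilon_x=\rho^\varepsilon$, so the momentum equation gives
\begin{align*}
\Big(\frac d{dt}+b\Big)\int m^\varepsilon w(N^\varepsilon)\,dx
&=\int w'(N^\varepsilon)\big[\rho^\varepsilon(\rho u^2+p(\rho))^\varepsilon-(m^\varepsilon)^2\big]dx\\
&\ge\int w'(N^\varepsilon)\,\rho^\varepsilon\,p(\rho)^\varepsilon\,dx .
\end{align*}
The last step uses $w'\ge0$ and the Cauchy--Schwarz inequality $(m^\varepsilon)^2\le\rho^\varepsilon(\rho u^2)^\varepsilon$. Apply $\cR$, let $\varepsilon\to0$, and use Fatou's lemma on the right. This proves (ii) for smooth $w$.

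For general $w$, extend it by constants and mollify it. The approximations converge boundedly a.e.\ to $w$, and their nonnegative derivatives converge a.e.\ to $w'$. Fatou's lemma applies again.

(iii) Let $\chi_L(x)=\max\{-L,\min\{x,L\}\}$. Since $m$ and $\rho u^2+p(\rho)$ are integrable, we may test the momentum equation with $\chi_L$. This gives
$$\ip V{\chi_L(X)}\le\omega\ip{V_0}{\chi_L(X_0)}+\cR\big[2K+(\gamma-1)U(X)\big].$$
Subtract (ii), applied to $\chi_L(w)$, and let $L\to\infty$. The scalar products converge because $|\chi_L(X)-\chi_L(w)|\le|X-w|\in H$. The term $\cR[\Lambda(X,\chi_L(w))]$ converges by monotone convergence.
\end{proof}

We turn to the PME
\begin{equation}\label{pme}
\varrho_\sigma=p(\varrho)_{xx},\qquad \varrho|_{\sigma=0}=\varrho_0,
\end{equation}
where $\varrho_0$ is a density. We use the following classical facts \cite[Chapter~9]{VAZ}. Problem \eqref{pme} has a unique nonnegative solution in $C([0,\infty);L^1)$, which is bounded and continuous for each $\sigma>0$. Its mass is conserved and its $L^\gamma$ norm is nonincreasing. The $L^1$ distance between two solutions is nonincreasing. Finally, $\pi=h(\varrho)$ satisfies the Aronson--B\'enilan estimate \cite{AB}
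\begin{equation}\label{AB}
\pi_{xx}\ge-r^{-\gamma-1},\qquad r=r(\sigma):=\big((\gamma+1)\sigma\big)^{\frac1{\gamma+1}}.
\end{equation}
The function $B_{r(\sigma)}$ is the solution of \eqref{pme} with datum $M\delta_0$.

Let $Z(\sigma)$ be the quantile function of $\varrho(\cdot,\sigma)$, and put $Z_\sigma=-\pi_x(Z)$. Part (iii) of the next lemma rests on the concavity of the R\'enyi entropy power, due to Savar\'e and Toscani \cite{ST}. We include a proof that needs no moments.

\begin{lemma}\label{lemP}
{\rm(i)} We have $\varrho\le B(0)/r$, $|\pi_x|\le\ell r^{-\gamma}$ and $Z(\sigma)-Z(0)=\int_0^\sigma Z_\sigma\,d\sigma'$. In particular, $|Z(\sigma)-Z(0)|\le\ell r$ a.e.

\noindent{\rm(ii)} Let $\sigma>0$, and let $w$ be nondecreasing with $Z-w\in H$ and $U(w)<\infty$. Then
\begin{equation}\label{sub}
\ip{Z_\sigma}{Z-w}\le U(w)-U(Z),\qquad A(w)\le A(Z)+A(Z)^\gamma\ip{Z_\sigma}{w-Z}.
\end{equation}
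Moreover, $U(Z)$ is locally Lipschitz for $\sigma>0$, with derivative $-\|Z_\sigma\|^2$.

\noindent{\rm(iii)} Write $A=A(Z(\sigma))$. For a.e.\ $\sigma_2>0$ and every $\sigma_1\in(0,\sigma_2)$,
$$\big\|A^\gamma Z_\sigma-Y\big\|^2(\sigma_2)\le\frac{A(\sigma_2)^{\gamma+1}-A(\sigma_1)^{\gamma+1}}{(\gamma+1)(\sigma_2-\sigma_1)}-1 .$$
\end{lemma}

\begin{proof}
(i) By \eqref{AB}, $\pi$ is locally Lipschitz in $x$. At each point of differentiability, it lies above the tangent parabola with second derivative $-r^{-\gamma-1}$. The maximum of this parabola is $\pi+\frac12r^{\gamma+1}\pi_x^2$. It cannot exceed $\max h(B_r)=\frac12\ell^2r^{1-\gamma}$, for otherwise $\varrho$ would have mass greater than $M$. This proves the two pointwise bounds.

The proof of Lemma~\ref{lemE}(i) applies with $m=-p(\varrho)_x=-\varrho\pi_x$, and $\int_0^\sigma r^{-\gamma}d\sigma'=r$. The remaining assertions follow.

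(ii) Since $p(\varrho)\in W^{1,1}(\R)$, integration by parts gives $\ip{Z_\sigma}{\chi_L(Z)}\le(\gamma-1)U(Z)$, and $\ip{Z_\sigma}w=\Lambda(Z,w)$ for $w\in C^1([0,M])$. The approximations used for Lemma~\ref{lemE} then give
$$\ip{Z_\sigma}{Z-w}\le(\gamma-1)U(Z)-\Lambda(Z,w).$$
Now \eqref{young}, with $\theta=1$ and with $\theta=A(Z)/A(w)$, yields \eqref{sub}. The last assertion follows by taking $w=Z(\sigma')$ with $\sigma'$ on either side of $\sigma$.

(iii) Put $v=A^\gamma Z_\sigma$. By (ii), $\frac d{d\sigma}A^{\gamma+1}=(\gamma+1)\|v\|^2$. Adding the second inequality of \eqref{sub} at two times, we find
$$\ip{v(\sigma)-v(\sigma')}{Z(\sigma)-Z(\sigma')}\le0 .$$
In the variable $\vartheta=\int A^{-\gamma}d\sigma$, the curve $Z$ has velocity $v$. Hence $\|Z(\vartheta+\varepsilon)-Z(\vartheta)\|$ is nonincreasing in $\vartheta$, and so $\|v\|$ is nonincreasing outside a null set.

Next take $w=Z+LY$ in \eqref{sub}. Since $w'\ge LY'$, we have $L\le A(w)\le A+L\ip vY$. Letting $L\to\infty$ gives $\ip vY\ge1$. Thus $\|v-Y\|^2\le\|v\|^2-1$. Finally, $\|v(\sigma_2)\|^2$ is at most the mean of $\|v\|^2$ over $(\sigma_1,\sigma_2)$.
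\end{proof}

The next lemma gives the rate for the PME itself. The comparison of primitives that it uses goes back to V\'azquez \cite{VAZ83}.

\begin{lemma}\label{lemrate}
With $r=r(\sigma)$ and $C$ depending only on $\gamma,\kappa,M$,
$$\|\varrho(\cdot,\sigma)-B_r\|_{L^1}\le C\int\min\{1,|x|/r\}\,\varrho_0\,dx .$$
\end{lemma}

\begin{proof}
By scaling, it suffices to consider the time at which $r=1$. Let $\eta=\int\min\{1,|x|\}\varrho_0\,dx$ and $y=\int_{-\infty}^x(\varrho-B_{r(\sigma)})$. Let $j\in C^2$ be convex and vanish near $0$. Then $j(y)$ has compact support in $x$, uniformly for bounded $\sigma$, and
$$\frac d{d\sigma}\int j(y)\,dx=-\int j''(y)(\varrho-B_r)\big(p(\varrho)-p(B_r)\big)\,dx\le0 .$$
At $\sigma=0$ we have $|y|\le\eta$ for $|x|\ge1$, and $\int_{-1}^1|y|\,dx=\eta$. Approximating $(|y|-\eta)_+$ from below by such functions $j$, we get $\int(|y|-\eta)_+\,dx\le\eta$ at all times. In particular, $\int_{-\ell}^\ell|y|\,dx\le C\eta$.

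Now fix the time with $r=1$. By \eqref{AB}, the function $\psi=\pi-\frac12(\ell^2-x^2)$ is convex. Divide $[-\ell/2,\ell/2]$ into five equal intervals. Each contains two points, at least $\ell/15$ apart, where $|y|\le C\eta$. By the mean value theorem, each contains a point where $|\varrho-B|\le C\eta$. Since $B$ is bounded below there and $0\le\varrho\le B(0)$, we have $|\psi|\le C\eta$ at that point.

Let $x_1<x_2<x_3$ be such points in the first, third and fifth intervals. For $x\ge x_2$, $\psi$ lies above its secant through $x_1,x_2$. For $x\le x_2$, it lies above its secant through $x_2,x_3$. Hence $\psi\ge-C\eta$ on $[-\ell,\ell]$, and so
$$h(\varrho)\ge\tfrac12(\ell^2-2C\eta-x^2)_+\quad\text{on }\R .$$
The right-hand side corresponds to a profile that lies below $B$ and has mass $M(1-2C\eta/\ell^2)_+^{\frac{\gamma+1}{2(\gamma-1)}}\ge M-C'\eta$. Therefore $\|\varrho-B\|_{L^1}=2\int(B-\varrho)_+\,dx\le2C'\eta$.
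\end{proof}

\section{Key intermediate estimates}

We measure the two energies relative to those of $a(t)Y$:
$$\tilde U=U(X)-\frac{a^{1-\gamma}}{\gamma-1},\qquad \tilde K=K-\frac12\dot a^2 .$$
From these we form four scalar functions of time:
\begin{equation}\label{defs}
f=\gamma\cR[\tilde U/a],\qquad g=\cR\big[2\tilde K+(\gamma-1)\tilde U\big],\qquad
k=\tilde K-\dot af,\qquad e=\lambda\tilde U+g-af .
\end{equation}

\begin{lemma}\label{lemEVI}
Let $t\ge0$, and let $w$ be nondecreasing with $X_0-w\in H$ and $U(w)<\infty$. Then
\begin{align}
\ip V{X-w}+\lambda\big(U(X)-U(w)\big)&\le e+\omega\ip{V_0}{X_0-w},\label{EVI}\\
\tfrac12\|V-\dot aY\|^2&\le k+\omega\dot a\|V_0\|.\label{kin}
\end{align}
In particular, the negative parts of $e$ and $k$ are $O((1+t)\omega)$.
\end{lemma}

\begin{proof}
Fix $t$. In Lemma~\ref{lemE}(iii), estimate $\Lambda(X(t'),w)$ by \eqref{young} with $\theta=a(t')/a(t)$. Since $a^\gamma\cR[a^{-\gamma}]=\lambda$, we obtain
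$$\ip V{X-w}\le\omega\ip{V_0}{X_0-w}+\cR\big[2K+(\gamma-1)U(X)\big]-\gamma a\,\cR[U(X)/a]+\lambda U(w).$$
By \eqref{odeid}, the two middle terms add up to
$$g+a\dot a-af-\frac\gamma{\gamma-1}a\dot a=g-af-\lambda\frac{a^{1-\gamma}}{\gamma-1}=e-\lambda U(X).$$
This proves \eqref{EVI}.

Next, \eqref{young} with $\theta=a$ gives $\Lambda(X,Y)\ge a^{-\gamma}+\gamma\tilde U/a$. By Lemma~\ref{lemE}(ii), $\ip VY\ge\dot a+f-\omega\|V_0\|$. Expanding $\|V-\dot aY\|^2$ gives \eqref{kin}. For the last assertion, use \eqref{kin}, and \eqref{EVI} with $w=X(t)$.
\end{proof}

By \eqref{energy2}, $K+U(X)$ agrees with a right-continuous function of locally bounded variation on a set $\cT\subset(0,\infty)$ of full measure. We choose $\cT$ invariant under $t\mapsto2t$ and $t\mapsto t/2$. Put
$$F=\tilde U+k,\qquad D=\frac{|e|}{\lambda\dot a^2}+\frac{|k|}{\dot a^2}.$$

\begin{lemma}\label{lemQ}
In the sense of distributions,
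\begin{equation}\label{F}
\dot F\le-2bk-a^{-\gamma}f-\gamma\frac{\dot a}a\tilde U .
\end{equation}
Moreover, there is $t_0\in\cT$ such that, for $t_0\le t_1<t_2$ in $\cT$,
\begin{equation}\label{mono}
D(t_2)+\frac12\int_{t_1}^{t_2}\frac{b|e|}{\lambda\dot a^2}\,dt\le D(t_1)+Ct_1^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy2} and \eqref{ode}, $\frac d{dt}(\tilde U+\tilde K)\le-2b\tilde K=-2bk-2b\dot af$. Also,
$$\frac d{dt}(\dot af)=(a^{-\gamma}-2b\dot a)f+\gamma\frac{\dot a}a\tilde U .$$
Subtracting gives \eqref{F}.

Let $J=e+\lambda k=\lambda F+g-af$. From \eqref{defs},
$$\Big(\frac d{dt}+b\Big)(g-af)=2\tilde K-\tilde U-\dot af=2k-\tilde U+\dot af .$$
From \eqref{odeid} and \eqref{F},
$$\Big(\frac d{dt}+b\Big)(\lambda F)\le(1+\gamma\mu)(\tilde U+k)-2b\lambda k-\dot af-\gamma\mu\tilde U .$$
In the sum, all terms containing $\tilde U$ or $f$ cancel. We are left with
$$\dot J+bJ\le\hat b\,\lambda k,\qquad \hat b:=\frac{3+\gamma\mu-2b\lambda}{\lambda}.$$
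On the other hand,
$$b+\frac d{dt}\log(\lambda\dot a^2)=b+\gamma\frac{\dot a}a+3\frac{\ddot a}{\dot a}=\hat b .$$
Hence $Q=J/(\lambda\dot a^2)$ satisfies $\lambda\dot a^2\dot Q\le\hat b\lambda k-\hat bJ$, that is,
$$\dot Q\le-\hat b\,\frac{e}{\lambda\dot a^2}.$$
By Lemma~\ref{lema}, $\hat b\sim b$. By Lemma~\ref{lemEVI}, the negative parts of $e$ and $k$ decay faster than every power. So, for large $t$, we have $D-Q=O(t^{-2})$ and $\dot Q\le-\frac12b|e|/(\lambda\dot a^2)+Ct^{-3}$. Integration gives \eqref{mono}.
\end{proof}

We take $t_0\ge1$ so large that $a(t_0)^{\gamma+1}\ge2$.

Next we compare the Euler flow with the PME. Let $t_*\ge0$, and let $\varrho_*$ be a density whose quantile function $Z_*$ satisfies $Z_*-X(t_*)\in H$. The \emph{PME solution started from $\varrho_*$ at $t_*$} is the solution of \eqref{pme} with datum $\varrho_*$, evaluated at $\sigma=\int_{t_*}^t\lambda$. We denote it by $\varrho(t)$ and its quantile function by $Z(t)$. Then
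$$\dot Z=\lambda Z_\sigma,\qquad r^{\gamma+1}=a(t)^{\gamma+1}-a(t_*)^{\gamma+1}.$$
For example, starting from $B_{a(t_*)}$ gives $\varrho(t)=B_{a(t)}$. By \eqref{sub},
$$\cG:=U(X)-U(Z)+\ip{Z_\sigma}{X-Z}\ge0 .$$

\begin{lemma}\label{lemC}
For $t>t_*$, with $C$ depending on $(t_*,\varrho_*)$ only through a bound for $\|Z_*-X(t_*)\|$,
\begin{gather}
\ip{V-\dot Z}{X-Z}+\lambda\cG\le|e|+C(1+t)\omega,\label{C1}\\
\frac12\|X-Z\|^2(t)+\int_{t_*}^t\lambda\cG\,dt'\le\frac12\|X(t_*)-Z_*\|^2+\int_{t_*}^t\big(|e|+C(1+t')\omega\big)dt',\label{C2}\\
\frac1{M_2}\int\Pi(\rho|\varrho)\,dx\le\cG+\frac{\|X-Z\|^2}{2r^{\gamma+1}}.\label{C3}
\end{gather}
\end{lemma}

\begin{proof}
Lemmas~\ref{lemE}(i) and \ref{lemP}(i) give $\|Z(t)-X_0\|\le C(1+t)$. So \eqref{C1} is \eqref{EVI} with $w=Z(t)$, and \eqref{C2} is its integral. For \eqref{C3}, write
$$\frac1{M_2}\int\Pi(\rho|\varrho)\,dx=U(X)-U(Z)-\frac1{M_2}\int_0^M\big[\pi(X)-\pi(Z)\big]dn .$$
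By \eqref{AB}, $\pi(X)-\pi(Z)\ge-Z_\sigma(X-Z)-(X-Z)^2/(2r^{\gamma+1})$.
\end{proof}

We now set
$$\delta(t)=\tau(t)+(1+t)^{-\frac32(1-\nu)}.$$
The function $\tau$ is nonincreasing, while $(1+t)^\beta\tau$ is positive and nondecreasing. The power $(1+t)^{\beta-\frac32(1-\nu)}$ is either nondecreasing or bounded. Hence
\begin{equation}\label{delta}
\delta(2t)\asymp\delta(t),\qquad c\le a(t')\delta(t')\le Ca(t)\delta(t)\quad\text{for }0\le t'\le t .
\end{equation}
We also have $t^{-2}\le C\mu^{3/2}\le C\delta$ for $t\ge t_0$.

Let $\varrho^0$ be the PME solution started from $\rho_0$ at time $0$, and let $Z^0$, $\cG^0$ be the corresponding quantities. For it, $1-r/a\le a^{-\gamma-1}\le C\tau$. So Lemmas~\ref{lemrate} and \ref{lemB}(i) give
\begin{equation}\label{rho0}
\|\varrho^0(t)-B_{a(t)}\|_{L^1}\le C\tau(t),\qquad t\ge t_0 .
\end{equation}

\begin{theorem}\label{thm3}
For all $t\ge0$,
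\begin{equation}\label{W}
\int_0^t|e|\,dt'+\|X-Z^0\|^2(t)+\int_0^t\lambda\cG^0\,dt'\le Ca(t)^2\delta(t)^2 .
\end{equation}
Moreover, $D(t)\le C\delta(t)$ for $t\in\cT$, $t\ge t_0$.
\end{theorem}

\begin{proof}
Let
$$S(t)=a(t)\delta(t)+\Big(\int_0^t|e|\,dt'\Big)^{1/2}.$$
By \eqref{delta}, $c\le S(t')\le CS(t)$ for $t'\le t$. By \eqref{C2}, the left-hand side of \eqref{W} is at most $CS^2$. It therefore suffices to prove $D\le CS/a$ and $S\le Ca\delta$.

\vspace{4pt}
\noindent\textbf{Step 1: bounds for $\tilde U$, $f$ and $F$.}
Let $t\ge t_0$. Both $\varrho^0$ and $B_a$ are at most $C/a$, so \eqref{rho0} gives
$$|U(Z^0)-U(aY)|\le Ca^{1-\gamma}\tau\le Ca^{-\gamma}S .$$
Since $\cG^0\ge0$, $\|Z^0_\sigma\|\le Ca^{-\gamma}$ and $\|X-Z^0\|\le CS$, it follows that $\tilde U\ge-Ca^{-\gamma}S$. This bound is trivial on $[0,t_0]$. Using \eqref{Rpow}, we obtain for $t\ge t_0$
\begin{equation}\label{lower}
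\tilde U\ge-Ca^{-\gamma}S,\qquad f\ge-CS\,\cR[a^{-\gamma-1}]\ge-C\frac{\dot a}aS .
\end{equation}

By \eqref{mono}, $D$ is bounded on $\cT\cap[t_0,\infty)$. So \eqref{kin} gives $\|V\|\le C\dot a$ there. Now \eqref{EVI} with $w=Z^0$, together with $\dot a/\lambda=a^{-\gamma}$, gives $\tilde U\le|e|/\lambda+Ca^{-\gamma}S$. Therefore
\begin{equation}\label{Fb}
-Ca^{-\gamma}S\le F\le\dot a^2D+Ca^{-\gamma}S\qquad\text{on }\cT\cap[t_0,\infty).
\end{equation}

\vspace{4pt}
\noindent\textbf{Step 2: the bound for $D$.}
By \eqref{F}, \eqref{lower} and Lemma~\ref{lemEVI},
$$\dot F\le-2b|k|+C\frac{\dot a}a\,a^{-\gamma}S .$$
Let $t\in\cT$ with $t\ge2t_0$. On $[t/2,t]$, each of $a,\dot a,b,\lambda,\mu$ is comparable to its value at $t$. Integrate over this interval, use \eqref{Fb}, and divide by $\dot a^2=a^{1-\gamma}\mu$. Adding \eqref{mono}, we get
$$\int_{t/2}^tbD\,dt'\le CD(t/2)+Ct^{-2}+C\frac{S(t)}{a(t)\mu(t)}.$$
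On the other hand, $\int_{t/2}^tb\asymp1/\mu(t)$, and \eqref{mono} gives $D(t)\le D(t')+Ct^{-2}$ for a.e.\ $t'\in[t/2,t]$. Since $t^{-2}\le CS/a$, we conclude that
$$D(t)\le C\mu(t)D(t/2)+CS(t)/a(t).$$
As $D$ is bounded, two applications of this inequality give $D\le C\mu^2+CS/a\le CS/a$ for $t\ge4t_0$. The same bound is trivial for $t_0\le t\le4t_0$.

\vspace{4pt}
\noindent\textbf{Step 3: the bound for $S$.}
Note that $\lambda\dot a^2/b\asymp\lambda^2\dot a^2=a^2\mu^2$. For $T\in\cT$ with $T\ge t_0$, \eqref{mono} and Step~2 give
$$\int_T^{2T}|e|\,dt\le Ca^2\mu^2\big(D+T^{-2}\big)\le Ca\mu^2S\le C\mu^{1/2}a\delta S,$$
where all functions on the right are evaluated at $T$. Sum over the values $T=2^jt_0$ that do not exceed $t$. Since $\sum_j\mu(2^jt_0)^{1/2}<\infty$, \eqref{delta} yields
$$\int_0^t|e|\,dt'\le C+Ca(t)\delta(t)S(t).$$
Thus $S^2\le C(a\delta)^2+Ca\delta S$, and so $S\le Ca\delta$.
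\end{proof}

\section{Proof of the main results}

We first compare $\rho$ with $B_{a(t)}$.

\begin{theorem}\label{thm4}
For all large $t$,
\begin{equation}\label{affine}
\|\rho(\cdot,t)-B_{a(t)}\|_{L^1}\le C\Big(\delta(t)+\sqrt{\mu(t)\delta(t)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $T\in\cT$ be large. On $[T,5T]$, each of $a,\dot a,\lambda,\mu,\delta$ is comparable to its value at $T$, and we omit the argument in upper bounds. All constants are independent of $T$.

\vspace{4pt}
\noindent\textbf{Step 1: a good time.}
Since $\int_T^{2T}\lambda\asymp a^{\gamma+1}$, \eqref{W} provides $t_*\in[T,2T]$ with $a^{\gamma-1}\cG^0(t_*)\le C\delta^2$. By \eqref{C3} and \eqref{W}, $a^{\gamma-1}\int\Pi(\rho|\varrho^0)\,dx\le C\delta^2$ at $t_*$. Lemma~\ref{lemB}(ii) and \eqref{rho0} now give
$$\|\rho(\cdot,t_*)-B_{a(t_*)}\|_{L^1}\le C\delta .$$

\vspace{4pt}
\noindent\textbf{Step 2: restarting the PME.}
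Let $\varrho$ be the PME solution started from $\rho(\cdot,t_*)$ at $t_*$, with its associated $Z$ and $\cG$. By $L^1$ contraction,
\begin{equation}\label{contr}
\|\varrho(t)-B_{a(t)}\|_{L^1}\le C\delta,\qquad t_*\le t\le5T .
\end{equation}
By \eqref{mono} and Theorem~\ref{thm3}, $\int_T^{5T}|e|\,dt\le Ca^2\mu^2\delta$. Since $Z(t_*)=X(t_*)$, \eqref{C2} gives
\begin{equation}\label{close}
\|X-Z\|\le Ca\mu\sqrt\delta=C\lambda\dot a\sqrt\delta,\qquad t_*\le t\le5T .
\end{equation}

For $t\in[3T,5T]$ we have $r\asymp a$, and hence $\varrho\le C/a$. Then \eqref{contr} gives $|U(Z)-U(aY)|\le Ca^{1-\gamma}\delta$. As $\delta$ is small, this means that $A(Z(t))=a(t)(1+O(\delta))$.

Apply Lemma~\ref{lemP}(iii) between the times $3T$ and $t\in[4T,5T]$. Here
$$(\gamma+1)(\sigma_2-\sigma_1)=a(t)^{\gamma+1}-a(3T)^{\gamma+1}\asymp a^{\gamma+1},$$
so $\|A^\gamma Z_\sigma-Y\|^2\le C\delta$ for a.e.\ such $t$. Since $\dot Z=\dot a\,a^\gamma Z_\sigma$, it follows that $\|\dot Z-\dot aY\|\le C\dot a\sqrt\delta$. By \eqref{kin} and Theorem~\ref{thm3}, $V$ satisfies the same bound. Therefore
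\begin{equation}\label{vel}
\|V-\dot Z\|\le C\dot a\sqrt\delta\qquad\text{for a.e.\ }t\in[4T,5T].
\end{equation}

\vspace{4pt}
\noindent\textbf{Step 3: the estimate at every time.}
Insert \eqref{close}, \eqref{vel} and $|e|\le\lambda\dot a^2D\le C\lambda\dot a^2\delta$ into \eqref{C1}. This gives $\cG\le C\dot a^2\delta=Ca^{1-\gamma}\mu\delta$. By \eqref{C3} and \eqref{close},
\begin{equation}\label{rel}
a^{\gamma-1}\int\Pi(\rho|\varrho)\,dx\le C\mu\delta\qquad\text{for a.e.\ }t\in[4T,5T].
\end{equation}
Lemma~\ref{lemB}(ii) and \eqref{contr} yield \eqref{affine} for these $t$. The intervals $[4T,5T]$ cover all large times. The exceptional null set is removed by the weak continuity of $\rho$ and the lower semicontinuity of the norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For bounded $t$, the estimates follow from the bounds on mass and energy. By lower semicontinuity, it suffices to prove them for a.e.\ $t\in[4T,5T]$, in the notation of the preceding proof.

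We have $\delta+\mu\le C\Delta$. Since $\tau\ge ct^{-\beta}$ and $\beta<1$, Lemma~\ref{lema} gives $|a/\bar a-1|\le C\Delta$. So \eqref{main1} follows from \eqref{affine} and Lemma~\ref{lemB}(i).

Let $\gamma\ge2$. By \eqref{Pi} and \eqref{rel}, $\|\rho-\varrho\|_{L^\gamma}^\gamma\le Ca^{1-\gamma}\Delta^2$. Put $\phi(x)=a\,(\varrho-\bar\rho)(ax)$. By \eqref{contr} and Lemma~\ref{lemB}(i), $\|\phi\|_{L^1}\le C\Delta$. By Lemma~\ref{lemP}(i), $\phi$ is uniformly H\"older continuous with exponent $1/(\gamma-1)$, which implies $\|\phi\|_{L^\infty}^\gamma\le C\|\phi\|_{L^1}$. Hence
$$\|\varrho-\bar\rho\|_{L^\gamma}^\gamma\le a^{1-\gamma}\|\phi\|_{L^\infty}^{\gamma-1}\|\phi\|_{L^1}\le Ca^{1-\gamma}\Delta^{2-\frac1\gamma}.$$
This proves \eqref{maing}.

Since $\bar\rho(\cdot,0)$ has compact support, the hypothesis of (i) means that $\cM\in L^2(0,\infty)$. The Cauchy--Schwarz inequality then gives $\tau\le C(1+t)^{-\beta/2}$. Under the hypothesis of (ii), $\tau\le C(1+t)^{-\beta}$. This proves (i) and (ii).

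For (iii), we have $X_0\in H$. So Lemma~\ref{lemC} also applies to the solution $B_{a(t)}$, started from $B$ at time $0$. Denote its gap by
$$\cG^B=\tilde U+a^{-\gamma}\ip Y{X-aY}.$$
By \eqref{C2} and \eqref{W}, $\|X-aY\|^2+\int_0^t\lambda\cG^B\le Ca^2\delta^2$. In Step~1 of the preceding proof, we may therefore choose $t_*$ with $a^{\gamma-1}(\cG^0+\cG^B)(t_*)\le C\delta^2$.

For the restarted solution, consider the entropy of Carrillo and Toscani \cite{CT},
$$\mathcal H=a^{\gamma-1}U(Z)+\frac{\|Z\|^2}{2a^2}-\frac1{\gamma-1}-\frac12 .$$
Since $Z(t_*)=X(t_*)$, we have $\mathcal H(t_*)=a^{\gamma-1}\cG^B+\|X-aY\|^2/(2a^2)\le C\delta^2$. Taking $w$ to be a positive multiple of $Z$ in \eqref{sub} shows that $\ip{Z_\sigma}Z=(\gamma-1)U(Z)$. By Lemma~\ref{lemP}(ii),
$$\dot{\mathcal H}=-\lambda a^{\gamma-1}\|Z_\sigma-a^{-\gamma-1}Z\|^2\le0\qquad\text{for }t>t_* .$$
As $U(Z(t))\le U(Z(t_*))$, there is no upward jump at $t_*$, and $\mathcal H(t)\le C\delta^2$. Since $h(B_a)_{xx}\ge-a^{-\gamma-1}$, the computation that gave \eqref{C3} shows that
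$$a^{\gamma-1}\int\Pi(\varrho|B_a)\,dx\le M_2\mathcal H\le C\delta^2 .$$
Combine this with \eqref{rel}, \eqref{Pi} and Lemma~\ref{lemB}(i). The triangle inequality gives
$$\|\rho^{\gamma/2}-\bar\rho^{\gamma/2}\|_{L^2}^2\le Ca^{1-\gamma}\big(\mu\delta+\delta^2+|a/\bar a-1|^2\big)\le Ca^{1-\gamma}\Delta^2 .$$
By \eqref{Pi} and (ii), this is \eqref{mainP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In (i) we have $\tau\asymp t^{-s\beta}$, and in (ii) we have $\tau\asymp t^{-\beta}$. So the upper bounds follow from \eqref{main1}. For the lower bounds, we use three facts valid for large $t$:
\begin{equation}\label{three}
\operatorname{supp}\bar\rho\subset[-2\ell a,2\ell a],\qquad |Z^0-X_0|\le\ell a,\qquad \|X-Z^0\|\le Ca\delta .
\end{equation}

\vspace{4pt}
\noindent\textbf{Case A: $s\beta>1-\nu$ in (i), or $\nu>\frac\gamma{\gamma+2}$ in (ii).}
Here $\nu>0$ and $\delta=o(t^{\nu-1})$. By \eqref{affine}, $\|\rho-B_a\|_{L^1}=o(t^{\nu-1})$. By Lemmas~\ref{lema} and \ref{lemB}(i), $\|B_a-\bar\rho\|_{L^1}\asymp t^{\nu-1}$. The lower bound follows.

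\vspace{4pt}
\noindent\textbf{Case B: $s\beta\le1-\nu$ in (i).}
Here $\delta\asymp t^{-s\beta}$. If $|X_0|>4\ell a$ and $|X-Z^0|\le\ell a$, then $|X|>2\ell a$. So \eqref{three} and Chebyshev's inequality give, for large $t$,
$$\|\rho-\bar\rho\|_{L^1}\ge\int_{|x|>2\ell a}\rho\,dx\ge\cM(4\ell a)-C\delta^2\ge ct^{-s\beta}.$$

\vspace{4pt}
\noindent\textbf{Case C: $\nu\le\frac\gamma{\gamma+2}$ and $x_\infty\ne0$ in (ii).}
Here $a\delta\le C$, so $\|X-Z^0\|\le C$. The momentum equation gives $\int m\,dx=\omega\int\rho_0u_0\,dx$. By Lemma~\ref{lemE}(i), $\int x\rho\,dx\to Mx_\infty$.

Where $|X|>3\ell a$, \eqref{three} gives $|X|\le3\max\{|X_0|,|X-Z^0|\}$, and this maximum exceeds $\ell a$. Hence
$$\int_{|x|>3\ell a}|x|\rho\,dx\le3\int_{|x|>\ell a}|x|\rho_0\,dx+\frac{3M_2}{\ell a}\|X-Z^0\|^2\longrightarrow0 .$$
Since $\bar\rho$ is even,
$$3\ell a\,\|\rho-\bar\rho\|_{L^1}\ge\Big|\int_{|x|\le3\ell a}x(\rho-\bar\rho)\,dx\Big|\longrightarrow M|x_\infty|>0 .$$
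Thus $\|\rho-\bar\rho\|_{L^1}\ge ct^{-\beta}$ for large $t$, which completes the proof.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, Basel, 2008.
\bibitem{AB} D.G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979) A103--A105.
\bibitem{CCT} J.A. Carrillo, Y.P. Choi, O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, Comm. Math. Phys. 365 (2019) 329--361.
\bibitem{CT} J.A. Carrillo, G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, Indiana Univ. Math. J. 49 (2000) 113--142.
\bibitem{CYZ} H.B. Cui, H.Y. Yin, C.J. Zhu, Convergence rates to the Barenblatt solutions for the compressible Euler equations with time-dependent damping, J. Differential Equations 374 (2023) 761--788.
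\bibitem{ES} T. Eiter, S. Schindler, Time-asymptotic self-similarity of the damped compressible Euler equations in parabolic scaling variables, Nonlinear Anal. 271 (2026) 114124.
\bibitem{GH} S.F. Geng, F.M. Huang, $L^1$-convergence rates to the Barenblatt solution for the damped compressible Euler equations, J. Differential Equations 266 (2019) 7890--7908.
\bibitem{GHW} S.F. Geng, F.M. Huang, X.C. Wu, $L^1$-convergence to generalized Barenblatt solution for compressible Euler equations with time-dependent damping, SIAM J. Math. Anal. 53 (2021) 6048--6072.
\bibitem{HL} L. Hsiao, T.P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, Comm. Math. Phys. 143 (1992) 599--605.
\bibitem{HMP} F.M. Huang, P. Marcati, R.H. Pan, Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum, Arch. Ration. Mech. Anal. 176 (2005) 1--24.
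\bibitem{HPW} F.M. Huang, R.H. Pan, Z. Wang, $L^1$ convergence to the Barenblatt solution for compressible Euler equations with damping, Arch. Ration. Mech. Anal. 200 (2011) 665--689.
\bibitem{LIU} T.P. Liu, Compressible flow with damping and vacuum, Japan J. Indust. Appl. Math. 13 (1996) 25--32.
\bibitem{LX1} J.R. Luo, T.J. Xiao, Sharper $L^1$-convergence rates of weak entropy solutions to damped compressible Euler equations, arXiv:2408.13691.
\bibitem{LX} J.R. Luo, T.J. Xiao, Sharper $L^1$ convergence rates to the Barenblatt profile for the compressible Euler equations with time-dependent damping, arXiv:2412.09863.
\bibitem{LZ} T. Luo, H.H. Zeng, Global existence of smooth solutions and convergence to Barenblatt solutions for the physical vacuum free boundary problem of compressible Euler equations with damping, Comm. Pure Appl. Math. 69 (2016) 1354--1396.
\bibitem{MC} R.J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997) 153--179.
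\bibitem{NSV} R.H. Nochetto, G. Savar\'e, C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, Comm. Pure Appl. Math. 53 (2000) 525--589.
\bibitem{OT} F. Otto, The geometry of dissipative evolution equations: the porous medium equation, Comm. Partial Differential Equations 26 (2001) 101--174.
\bibitem{PAN} X.H. Pan, Global existence and convergence to the modified Barenblatt solution for the compressible Euler equations with physical vacuum and time-dependent damping, arXiv:2007.14802.
\bibitem{ST} G. Savar\'e, G. Toscani, The concavity of R\'enyi entropy power, IEEE Trans. Inform. Theory 60 (2014) 2687--2693.
\bibitem{VAZ83} J.L. V\'azquez, Asymptotic behaviour and propagation properties of the one-dimensional flow of gas in a porous medium, Trans. Amer. Math. Soc. 277 (1983) 507--527.
\bibitem{VAZ} J.L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, Oxford, 2007.
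\bibitem{ZEN} H.H. Zeng, Global existence and asymptotic equivalence to Barenblatt-type solutions for the physical vacuum free boundary problem of damped compressible Euler equations in M-D, arXiv:2511.03191.
\end{thebibliography}

\end{document}
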